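\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{opr}{Definition}

\title{The problems of V\'azsonyi and Schur\\ for the $k$-th largest distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textit{$k$-diameter graph in $\R^d$} joins the pairs at unit distance in a finite set that
has fewer than $k$ different distances greater than~1. We extend to these graphs the linear
bounds conjectured by V\'azsonyi and by Schur for $k=1$. We show that among $n$ points in $\R^3$
the $k$-th largest distance occurs $O(k^{9/10}n)$ times, and that the $k$ largest distances
together occur $O(k^{9/5+\varepsilon}n)$ times. The two exponents cannot be taken below $1/2$
and $3/2$. For all $d$ and $k$ we prove that the maximum number of $d$-cliques in a $k$-diameter
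graph in $\R^d$ is linear in the number of vertices. The best constant in this bound, like the
maximum number of $(d+1)$-cliques, grows polynomially in $k$, with an exponent of order $d^2$.
\end{abstract}

\section{Introduction}

How often can a large distance occur among $n$ points? For the largest distance in the plane the
answer is $n$, as Hopf and Pannwitz \cite{HP} found in 1934. In $\R^3$ it is $2n-2$. This was a
conjecture of V\'azsonyi, confirmed by Gr\"unbaum \cite{Gr}, Heppes \cite{He} and Straszewicz
\cite{St}. From dimension four on, the number of diameters can be quadratic, and a linear bound
reappears when one counts regular simplices instead of pairs.

We study the same questions for the $k$ largest distances. Let $P\subset\R^d$ be a finite set in
which the distances greater than 1 take at most $k-1$ values. Joining the pairs of $P$ at
distance exactly 1, we get a \textit{$k$-diameter graph in $\R^d$}. Up to scaling, the pairs that
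realize the $k$-th largest distance of any finite set form such a graph, and $k=1$ gives the
usual \textit{diameter graphs}. We write $D_d^k(l,n)$ for the largest number of $l$-cliques in an
$n$-vertex $k$-diameter graph in $\R^d$. We write $M_k(n)$ for the largest number of pairs in an
$n$-point subset of $\R^3$ whose distance is one of the $k$ largest.

Schur, Perles, Martini and Kupitz \cite{Sch} showed that $D^1_d(d+1,n)=1$ for $n\ge d+1$.
Schur's conjecture asserts that $D^1_d(d,n)=n$ for such $n$. It was established for $d=3$ in
\cite{Sch}, for $d=4$ by Kupavskii \cite{Kup}, and for all $d$ by Kupavskii and Polyanskii
\cite{KP}. The last two proofs use a reduction due to Mori\'c and Pach \cite{MP2}.

Less is known for $k\ge2$. Vesztergombi \cite{Ve} proved that in the plane the $k$-th largest
distance occurs at most $2kn$ times. The work closest to ours is the following.

\begin{thm}[Mori\'c, Pach, \cite{MP1}]\label{thMP}
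There are constants $c(k)$ and $c(d,k)$ such that $D_3^k(2,n)\le c(k)n$ and
$D_d^k(d+1,n)\le c(d,k)$ for all $n$.
\end{thm}

This leaves two questions. The first is how the constants depend on $k$, and in particular
whether the planar bound $O(kn)$ remains true in space. The second is whether the linear bound
in Schur's conjecture extends to the $k$-th largest distance. We know of no earlier bound in
Theorem~\ref{thMP} that is polynomial in $k$ for $d\ge3$, and of no earlier linear bound on
$D_d^k(d,n)$ for $d\ge4$ and $k\ge2$.

We show that both bounds do extend. In space we obtain
$$D_3^k(2,n)=O(k^{9/10}n),\qquad M_k(n)=O(k^{9/5+\varepsilon}n),$$
together with lower bounds of order $k^{1/2}n$ and $k^{3/2}n$. We do not close the gap between
these exponents, but we show that the lower ones are correct if the conjectured bound on unit
distances in $\R^3$ holds. In every dimension we prove that $D_d^k(d,n)=\Theta(n)$ for fixed
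$k$. Moreover, for large $n$ both $D_d^k(d,n)/n$ and $D_d^k(d+1,n)$ lie between
$k^{d^2/8-O(d)}$ and $k^{d^2/2+O(d)}$, up to factors depending only on $d$.

Section~\ref{sec2} deals with distances in $\R^3$. Section~\ref{sec3} deals with cliques in
$\R^d$.

\section{Large distances in $\R^3$}\label{sec2}

Let $u(m)$ be the maximum number of unit distances among $m$ points in $\R^3$. Zahl \cite{Za}
proved that $u(m)=O(m^{295/197+\varepsilon})$ for every $\varepsilon>0$, and the conjectured
exponent is $4/3$. Our result for three dimensions reads as follows.

\begin{thm}\label{th1}
The following bounds hold with constants independent of $k$ and $n$.
\begin{enumerate}
\item $D_3^k(2,n)=O(k^{9/10}n)$, and $M_k(n)=O(k^{9/5+\varepsilon}n)$ for every fixed
$\varepsilon>0$.
\item If $n\ge2k^{3/2}$, then $D_3^k(2,n)=\Omega(k^{1/2}n)$ and $M_k(n)=\Omega(k^{3/2}n)$.
\item If $u(m)=O(m^\alpha)$ for some $1\le\alpha<2$, then
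$$D_3^k(2,n)=O\bigl(k^{(\alpha-1)/(2-\alpha)}n\bigr),\qquad
M_k(n)=O\bigl(k^{1/(2-\alpha)}n\bigr).$$
\end{enumerate}
\end{thm}

As $\alpha$ tends to $4/3$, the exponents in part 3 tend to those in part 2.

For a finite set $P\subset\R^3$ let $\Gamma(P)$ be the graph joining the pairs at distance
\textit{at least} 1, and let $N(x)$ be the set of neighbors of $x$ in it. We show that the
average degree of $\Gamma(P)$ is controlled by its largest balanced complete bipartite subgraph,
and then we bound that subgraph. The geometric input is the spherical convexity of the faces of
an intersection of congruent balls. This convexity underlies the proofs of V\'azsonyi's
conjecture; see also \cite[Lemma 3]{Sw} and \cite[Lemma 2]{Kup}. We combine it with the random
sampling of Clarkson and Shor \cite{CS} to get a substitute for Matou\v sek's shallow cuttings
\cite{Ma}. The passage from shallow cuttings to a bound on the degrees follows the argument of
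Chan and Har-Peled \cite{CH} for points and halfspaces.

We start with a definition and five lemmas.

\begin{opr}
A finite family of congruent closed balls $B_p$, $p\in P$, in $\R^3$ is generic if their boundary
spheres $S_p$ are distinct, any two or three of the spheres are transversal at all their common
points, and no four have a common point. For $R\subset P$ put $K(R)=\bigcap_{p\in R}B_p$. The
edges of $K(R)$ are the connected components of the sets $S_p\cap S_q\cap K(R)$, where
$p,q\in R$ are distinct.
\end{opr}

In a generic family each edge is a full circle or a closed arc with two distinct endpoints. At an
endpoint the circle leaves a third ball.

\begin{lem}\label{lem1}
Let the family be generic, and let $|R|\ge2$.
\begin{enumerate}
\item $K(R)$ has at most $3|R|$ edges.
\item For every $x\in K(R)$ one can choose at most four edges of $K(R)$ so that any ball $B_q$,
$q\in P$, containing these edges also contains $x$.
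\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $K(R)$ is nonempty. Let $c_p$ be the center of $B_p$. A point $y\in S_p$
belongs to $B_q$ if and only if
$$2\langle y-c_p,c_q-c_p\rangle\ge\|c_q-c_p\|^2.$$
So for $q\ne p$ the set $S_p\cap B_q$ is empty or is a cap smaller than a hemisphere. It follows
that the face $F_p=S_p\cap K(R)$, $p\in R$, is a spherically convex subset of an open hemisphere.
By genericity, $K(R)$ has interior points, and each nonempty face is a closed topological disc
bounded by edges.

\textbf{1.} If some edge is a full circle $S_p\cap S_q$, then $F_p$ and $F_q$ are full caps. Then
$K(R)=B_p\cap B_q$ and there is no other edge. Otherwise the edges form a cubic multigraph on the
topological sphere $\partial K(R)$. Its faces are discs and there are at most $|R|$ of them, so
Euler's formula gives at most $3|R|-6$ edges.

\textbf{2.} The point $x$ lies on a segment between two boundary points of $K(R)$. Let $y$ be one
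of them, say $y\in F_p$. A great circle of $S_p$ through $y$ meets $F_p$ in an arc, possibly a
single point. This arc is shorter than a semicircle, and its endpoints lie on edges. By the first
paragraph, any ball $B_q$ that contains both endpoints contains the arc, and hence $y$. Doing this
for both ends of the segment gives the required edges.
\end{proof}

\begin{lem}\label{lem2}
Suppose we are given $m$ balls in $\R^3$, a finite set $X$ that avoids their boundaries, and a
number $r\ge1$. Then $X$ can be split into $O(r^4)$ classes so that, for each class, at most
$m/r$ of the balls contain some but not all of its points.
\end{lem}

\begin{proof}
The map $x\mapsto(x,\|x\|^2)$ turns the balls into halfspaces of $\R^4$. By the cutting theorem
of Chazelle and Friedman \cite{CF}, for any $m$ hyperplanes one can cover $\R^4$ by $O(r^4)$
possibly unbounded simplices, the interior of each meeting at most $m/r$ of the hyperplanes.
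Assign each point of $X$ to a simplex that contains its image.
\end{proof}

The next lemma is the main step. It gathers the edges at vertices of small degree into a few
nearly complete bipartite graphs.

\begin{lem}\label{lem3}
Let $P\subset\R^3$, $|P|=n$, and $L\ge1$. Let $W$ be the set of vertices of degree at most $L$ in
$\Gamma(P)$. There is a random family of pairs $(X_i,Y_i)$, $i=1,\ldots,s$, with
$\emptyset\ne X_i\subset W$ and $Y_i\subset P$, that has the following properties.
\begin{enumerate}
\item $\E s=O(n/L+1)$, and each point belongs to at most four of the sets $X_i$.
\item All but at most $L/16$ points of $Y_i$ are adjacent to every point of $X_i$. In particular,
$|Y_i|\le2L$.
\item Each $x\in W$ is \emph{covered} with probability at least $1/4$, meaning that
$N(x)\subset\bigcup_{i:\,x\in X_i}Y_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $0<\rho<1$ greater than all those distances in $P$ that are less than 1. Take the balls of
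radius $\rho$ around the points of $P$ and move their centers slightly, keeping $P$ itself fixed.
We get a generic family $B_p$, $p\in P$, whose boundaries avoid $P$, and such that for all
$x,p\in P$
$$x\notin B_p\iff p\in N(x).$$

Suppose first that $n\le8L$. Apply Lemma~\ref{lem2} to $W$ and all the balls, with $r=128$. Let
the $X_i$ be the nonempty classes, and let $Y_i$ consist of the points that have a neighbor in
$X_i$. All three properties hold.

Now let $n>8L$. Form $R\subset P$ by taking each point independently with probability
$\pi=1/(2L)$. Let $\mathcal E$ be the finite set of all arcs and circles that are edges of $K(R)$
for at least one choice of $R$. For $e\in\mathcal E$ let $I(e)$ index the two spheres containing
$e$ and the spheres through its endpoints, so that $|I(e)|\le4$. Put
$$C(e)=\{p\in P: e\not\subset B_p\}.$$
Then $e$ is an edge of $K(R)$ exactly when $I(e)\subset R$ and $C(e)\cap R=\emptyset$. This event
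has probability $f_e(\pi)=\pi^{|I(e)|}(1-\pi)^{|C(e)|}$. Since $1-\pi\le(1-\pi/2)^2$, we have
$$f_e(\pi)\le16\exp(-\pi|C(e)|/2)\,f_e(\pi/2).$$
Put $r_e=1+32\pi|C(e)|$, so that $|C(e)|/r_e\le L/16$. The function $(1+32z)^4\exp(-z/2)$ is
bounded for $z\ge0$. Also, $\sum_e f_e(\pi/2)$ is the expected number of edges when the sampling
probability is $\pi/2$, and it is at most $3\pi n/2$ by Lemma~\ref{lem1}. Hence
\begin{equation}\label{eq1}
\sum_{e\in\mathcal E}r_e^4f_e(\pi)=O(\pi n)=O(n/L).
\end{equation}

If $|R|\le1$, we take the empty family. Otherwise, for every $x\in W\cap K(R)$ choose at most
four edges as in Lemma~\ref{lem1}. If $p\in N(x)$, then $B_p$ misses $x$, so it fails to contain
one of these edges. Thus $N(x)$ lies in the union of the sets $C(e)$ over the edges chosen for
$x$.

For each edge $e$ of $K(R)$ apply Lemma~\ref{lem2}, with $r=r_e$, to the balls indexed by $C(e)$
and to the points for which $e$ was chosen. Each nonempty class becomes one of the sets $X_i$,
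and $Y_i$ consists of the points of $C(e)$ that have a neighbor in $X_i$. Property 1 follows from
(\ref{eq1}), and property 2 from the choice of $r_e$.

A point $x\in W$ is covered whenever $R\cap N(x)=\emptyset$ and $|R|\ge2$. The first condition
fails with probability at most $\pi L=1/2$. Since $\pi\le1/2$ and $\pi n>4$, the second fails
with probability at most $(1+2\pi n)\exp(-\pi n)<1/4$. This gives property 3.
\end{proof}

\begin{lem}\label{lem4}
Let $P\subset\R^3$, $|P|=n$, and suppose that $\Gamma(P)$ contains no $K_{t,t}$. Then $\Gamma(P)$
has $O(tn)$ edges. If $u(m)=O(m^\alpha)$ with $1\le\alpha<2$, then $P$ has $O(t^{\alpha-1}n)$
pairs at distance exactly 1.
\end{lem}

\begin{proof}
For $L\ge16t$ let $n_L$ be the number of vertices with degree in $(L/2,L]$. We claim that
$n_L\le c\,tn/L$ for an absolute constant $c$. We may assume $L<2n$, as otherwise $n_L=0$. Take
the family from Lemma~\ref{lem3}. A covered vertex $x$ with degree in $(L/2,L]$ has more than
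$L/8$ neighbors in some $Y_i$ with $x\in X_i$. At least $L/16\ge t$ of them are adjacent to all
of $X_i$, and so $|X_i|<t$. Hence at most $ts$ such vertices are covered. Taking expectations, we
get $n_L/4\le t\,\E s=O(tn/L)$, as claimed.

Now fix $L=\lceil\max(16,2c)\,t\rceil$. By the claim for $2L,4L,8L,\ldots$, at most
$ctn/L\le n/2$ vertices have degree greater than $L$. So the set $W$ of vertices of degree at
most $L$ contains at least half of $P$. It meets $O(tn)$ edges.

Next we show that $W$ meets $O(t^{\alpha-1}n)$ unit pairs. If $n<L$, this follows from
$u(n)=O(n^\alpha)$. Otherwise take the family from Lemma~\ref{lem3} for this $L$, and split each
$X_i$ into $\lceil|X_i|/L\rceil$ groups of at most $L$ points. The expected number of groups is
at most $4n/L+\E s=O(n/L)$. A group and its set $Y_i$ have at most $3L$ points together, so they
span $O(L^\alpha)$ unit pairs. Each unit pair that meets $W$ is counted in this way with
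probability at least $1/4$. So there are $O(L^\alpha n/L)=O(t^{\alpha-1}n)$ such pairs.

Finally, delete $W$ and repeat. The number of points is at least halved each time, so both
estimates sum as geometric series.
\end{proof}

To exclude $K_{t,t}$ we need two incidence bounds. Let $B$ be a set of $t$ points in $\R^3$. We
write $F\lesssim G$ if $F\le C_\delta t^\delta G$ for every $\delta>0$, where $C_\delta$ depends
only on $\delta$. Call a sphere \textit{degenerate} if more than half of the points of $B$ on it
lie on one circle. For $s\ge3$, Apfelbaum and Sharir \cite{AS} proved that
\begin{equation}\label{eqAS}
\#\{\text{non-degenerate spheres }S:\ |S\cap B|\ge s\}\lesssim
\frac{t^4}{s^{11/2}}+\frac{t^2}{s^2}.
\end{equation}
The point--circle incidence bound of Aronov, Koltun and Sharir \cite{AKS} gives
\begin{equation}\label{eqAKS}
\#\{\text{circles }\gamma:\ |\gamma\cap B|\ge s\}\lesssim
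\frac{t^3}{s^{11/2}}+\frac{t^2}{s^3}+\frac ts.
\end{equation}

\begin{lem}\label{lem5}
Let $A,B\subset\R^3$ be disjoint sets of $t$ points each, and suppose that the distances between
$A$ and $B$ take at most $k$ values. Then $t=O(k^{9/5+\varepsilon})$ for every fixed
$\varepsilon>0$.
\end{lem}

\begin{proof}
Put $q=t/(2k)$; we may assume that $q\ge6$. Consider the at most $tk$ spheres with a center in
$A$ and with one of the given values as radius. They have $t^2$ incidences with $B$. The spheres
with fewer than $q$ points of $B$ account for at most $t^2/2$ of these, and we discard them.

By (\ref{eqAS}) with $s=q,2q,4q,\ldots$, the remaining non-degenerate spheres give
$\lesssim t^4/q^{9/2}+t^2/q$ incidences.

Each remaining degenerate sphere has more than half of its incidences on a circle with at least
$q/2$ points of $B$. A line contains at most $2k$ points of $A$, since $A$ lies on $k$ spheres
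around any point of $B$. The spheres through a given circle have distinct centers on its axis, so
at most $2k$ of our spheres contain that circle. By (\ref{eqAKS}) with $s=q/2,q,2q,\ldots$, the
degenerate spheres give at most
$$4k\sum_{\gamma:\,|\gamma\cap B|\ge q/2}|\gamma\cap B|\lesssim
k\Bigl(\frac{t^3}{q^{9/2}}+\frac{t^2}{q^2}+t\Bigr)$$
incidences. Adding the two estimates and using $k\le t$, we get
$$t^2\lesssim k^{9/2}t^{-1/2}+k^3+kt.$$
Whichever term on the right is the largest, it follows that $t\lesssim k^{9/5}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For the upper bounds we may assume, after scaling, that the distances in $P$ that are at least 1
take at most $k$ values. We have to count the unit pairs of $P$ and the edges of $\Gamma(P)$.

\textbf{1.} By Lemma~\ref{lem5}, $\Gamma(P)$ contains no $K_{t,t}$ for some
$t=O(k^{9/5+\varepsilon})$. Apply Lemma~\ref{lem4} with Zahl's exponent
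$\alpha=295/197+\varepsilon$. As $\frac95\cdot\frac{98}{197}<\frac9{10}$, we have
$t^{\alpha-1}=O(k^{9/10})$ when $\varepsilon$ is small.

\textbf{2.} We place the usual grid example for point--line incidences on two orthogonal planes.
Let $m=\max(1,\lfloor\sqrt k/2\rfloor)$, let $T$ be large, and put
\begin{align*}
A&=\bigl\{\bigl(\sqrt{T^2+a-i^2},\,0,\,i\bigr):\ 1\le i\le m,\ 1\le a\le m^2\bigr\},\\
B&=\bigl\{\bigl(0,\,\sqrt{T^2+b-j^2},\,j\bigr):\ 1\le j\le m,\ 1\le b\le m^2\bigr\},
\end{align*}
where $i,j,a,b$ are integers. Both sets have $m^3$ points. The squared distances between them are
$2T^2+a+b-2ij$, and they take at most $4m^2-3\le k$ values. As $T\to\infty$, the sets $A$ and $B$
stay within a bounded distance of the two ends of the segment from $(T,0,0)$ to $(0,T,0)$.

Take $N=\lfloor n/(2m^3)\rfloor\ge n/(4m^3)$ congruent copies of $A\cup B$. Place them so that
their segments have a common midpoint and point in $N$ fixed, pairwise non-parallel directions.
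Put the remaining points near that midpoint. Consider the $Nm^6\ge m^3n/4$ pairs that join the
two sides of one copy. They have length $\sqrt2\,T+o(1)$. Every other pair has length at most
$(\sqrt2-\eta)T+O(1)$, where $\eta>0$ does not depend on $T$. So for large $T$ all the former
pairs realize distances that are among the $k$ largest. One of these distances occurs at least
$mn/16$ times, and we scale it to 1. Since $m\ge\sqrt k/4$, both lower bounds follow.

\textbf{3.} If $\Gamma(P)$ contains $K_{t,t}$, then $t^2\le k\,u(2t)$, and so
$t=O(k^{1/(2-\alpha)})$. It remains to apply Lemma~\ref{lem4}.
\end{proof}

Tidor, Yu and Zakharov \cite{TYZ} proved that $t$ points in $\R^3$ determine at least
$t^{2/3-o(1)}$ distances. Their theorem cannot replace Lemma~\ref{lem5}, because we have no
control over the distances inside $A$ or inside $B$. A version of it for two sets would, by
Lemma~\ref{lem4}, give $M_k(n)\le k^{3/2+o(1)}n$.

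\section{Large regular simplices in $\R^d$}\label{sec3}

We use the following two facts about diameter graphs.

\begin{thm}\label{thdiam}
Let $G$ be a diameter graph in $\R^d$, $d\ge3$.
\begin{enumerate}
\item {\rm (Schur, Perles, Martini, Kupitz, \cite{Sch})} $G$ has at most one $(d+1)$-clique.
\item {\rm (Kupavskii, Polyanskii, \cite{KP})} Any two $d$-cliques of $G$ have at least $d-2$
common vertices.
\end{enumerate}
\end{thm}

Our result for general $k$ is as follows.

\begin{thm}\label{th2}
Let $d\ge3$. There are constants $c_d,C_d>0$ such that the following holds for all $k\ge1$.
\begin{enumerate}
\item For all $n$,
$$D_d^k(d+1,n)\le C_dk^{d(d+1)/2},\qquad D_d^k(d,n)\le C_dk^{d(d+1)/2+9/10}\,n.$$
\item For all $n$ that are sufficiently large in terms of $d$ and $k$,
$$D_d^k(d+1,n)\ge c_dk^{(d-3)(d-5)/8},\qquad D_d^k(d,n)\ge c_dk^{(d-3)(d-5)/8}\,n.$$
\end{enumerate}
\end{thm}

\textbf{Remark.} It matters that all edges of a clique have the same length. For $d\ge5$ take
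short arcs of two concentric circles lying in orthogonal planes, and take $d-2$ points on a line
through the center orthogonal to both planes. Divide the other points evenly between the arcs.
This gives about $n^2/4$ sets of $d$ points in which every distance is among the $O(d^2)$
largest.\medskip

The two parts of the theorem are proved in Subsections~\ref{sec31} and~\ref{sec32}. From now on
the implied constants may depend on the dimension.

\subsection{Upper bounds}\label{sec31}

Let $G$ be a $k$-diameter graph on a set $P\subset\R^d$ of $n$ points. Call two cliques of $G$
\textit{compatible} if their union has diameter 1. Theorem~\ref{thdiam} applies to any two
compatible cliques. We control the other pairs by a linear independence argument of the kind used
for two-distance sets \cite{LRS}.

\begin{lem}\label{lem6}
Let $2\le l\le d+1$. A family of pairwise incompatible $l$-cliques of $G$ has
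$O(k^{d(d+1)/2})$ members.
\end{lem}

\begin{proof}
Order the vertices of each clique. The cliques become points $\Delta_1,\ldots,\Delta_s$ of the
real algebraic variety
$$V=\{(x_1,\ldots,x_l)\in(\R^d)^l:\ \|x_i-x_j\|=1\text{ for }i\ne j\}.$$
The isometry group of $\R^d$ acts transitively on $V$, so $\dim V\le d(d+1)/2$. Let $H$ be the
set of distances greater than 1 in $P$. For $X=(x_i)$ and $Y=(y_j)$ in $V$ put
$$F(X,Y)=\prod_{i,j=1}^l\ \prod_{h\in H}\bigl(\|x_i-y_j\|^2-h^2\bigr).$$
For $a\ne b$ we have $F(\Delta_a,\Delta_b)=0$, since the cliques are incompatible. On the other
hand, $F(\Delta_a,\Delta_a)\ne0$, since only the distances 0 and 1 appear there. Hence the $s$
functions $F(\cdot,\Delta_b)$ are linearly independent on $V$. They are polynomials of degree at
most $2l^2k$. The Hilbert polynomial of $V$ has degree $\dim V$, so the restrictions of such
polynomials to $V$ form a space of dimension $O(k^{\dim V})$.
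\end{proof}

By part 1 of Theorem~\ref{thdiam}, any two distinct $(d+1)$-cliques of $G$ are incompatible. So
Lemma~\ref{lem6} gives the bound on $D_d^k(d+1,n)$.

To count $d$-cliques, take a maximal family $\mathcal F$ of pairwise incompatible ones. Every
$d$-clique is compatible with some member of $\mathcal F$, possibly itself. By part 2 of
Theorem~\ref{thdiam} it contains $d-2$ vertices of that member. Thus there are at most
$\binom d2|\mathcal F|=O(k^{d(d+1)/2})$ cliques of size $d-2$ such that every $d$-clique
contains one of them.

Fix one such clique $Z$. The points equidistant from all $d-2$ vertices of $Z$ form a
three-dimensional affine subspace. The vertices of $G$ in this subspace induce a $k$-diameter
graph in $\R^3$, and each $d$-clique containing $Z$ is obtained by adding an edge of that graph
to $Z$. By Theorem~\ref{th1} there are $O(k^{9/10}n)$ such edges. Summing over $Z$ proves part 1
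of Theorem~\ref{th2}.

\subsection{Lower bounds}\label{sec32}

We find many congruent regular simplices in a small part of a lattice. The tool is the classical
construction of lattices from isotropic subspaces modulo a prime, which is used in Kneser's
neighbor method \cite{Kn}.

\begin{lem}\label{lem7}
Let $m\ge2$ be even. For every $k\ge1$ there are $\Omega(k^{m(m-2)/8})$ congruent regular
simplices in $\R^m$, each with $m+1$ vertices and centered at the origin, whose vertices together
determine at most $k$ distances.
\end{lem}

\begin{proof}
For bounded $k$ one simplex suffices, so let $k$ be large. Identify $\R^m$ with the hyperplane
$\sum x_i=0$ of $\R^{m+1}$, and let $\Lambda$ be the lattice of its integer points. The Gram
determinant of $\Lambda$ is $m+1$. The permutations of $(m,-1,\ldots,-1)$ form a
\textit{central simplex} in $\Lambda$, that is, a full-dimensional regular simplex centered at
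the origin.

By Hermite's theorem there are only finitely many isometry classes of $m$-dimensional lattices
with integer inner products and Gram determinant $m+1$. In each class whose lattices contain a
central simplex, fix one lattice and one central simplex in it. These choices depend only on $m$.

Let $p\equiv1\pmod{4(m+1)}$ be a prime. By quadratic reciprocity both $-1$ and $m+1$ are squares
modulo $p$. So the inner product on $\Lambda/p\Lambda$ has the matrix
$\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$ in a suitable basis. The graph of
any skew-symmetric $\frac m2\times\frac m2$ matrix is then a subspace $U$ of dimension $m/2$ on
which the inner product vanishes. This gives $p^{m(m-2)/8}$ subspaces.

Let $\Lambda_U\subset\Lambda$ be the preimage of $U$. It has index $p^{m/2}$, and all inner
products in it are divisible by $p$. Hence $p^{-1/2}\Lambda_U$ has integer inner products and
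Gram determinant $m+1$. It contains a central simplex, because $\Lambda_U\supset p\Lambda$. So
for a constant fraction of the subspaces $U$ it is isometric to one and the same fixed lattice
$\Lambda'$, with fixed simplex $\Delta'$.

For each such $U$ choose a linear similarity $\varphi_U$ of ratio $\sqrt p$ with
$\varphi_U(\Lambda')=\Lambda_U$. These maps are distinct, and each is determined by its values on
the vertices of $\Delta'$. So at most $(m+1)!$ of them send $\Delta'$ to the same simplex. We
obtain $\Omega(p^{m(m-2)/8})$ congruent central simplices in $\Lambda$, of circumradius
$O(\sqrt p)$. The squared distances between their vertices are positive integers not exceeding
$Cp$, where $C$ depends only on $m$. By the prime number theorem for arithmetic progressions, we
may take $p$ between $k/(2C)$ and $k/C$.
\end{proof}

We turn to part 2 of Theorem~\ref{th2}. For $d\le5$ the exponent is not positive, and the bounds
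follow from the case $k=1$. For $d\ge6$ let $m$ be the even number among $d-3$ and $d-2$. Take
the simplices from Lemma~\ref{lem7} in $\R^m\subset\R^d$, and scale them to have unit edges.
Their number is $s=\Omega(k^{(d-3)(d-5)/8})$. Let $Q$ be the set of their vertices.

Extend one of these simplices, $\Delta$, to a regular simplex with $d+1$ vertices by adding points
$w_1,\ldots,w_{d-m}$. A point at distance 1 from all vertices of $\Delta$ projects to the origin
of $\R^m$, and is therefore at distance 1 from every point of $Q$.

The points at distance 1 from the $d-1$ points of $\Delta\cup\{w_1,\ldots,w_{d-m-2}\}$ form a
circle through $w_{d-m-1}$ and $w_{d-m}$. The shorter arc between these two points has
diameter~1. Let $P$ consist of $Q$, all the $w_j$, and as many further points of this arc as are
needed to have $|P|=n$. Distances greater than 1 occur only inside $Q$, and they take at most
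$k-1$ values. So $P$ spans a $k$-diameter graph.

Each of the $s$ simplices forms a $(d+1)$-clique with $w_1,\ldots,w_{d-m}$. It also forms a
$d$-clique with $w_1,\ldots,w_{d-m-2}$ and any point of $P$ on the arc. For large $n$ the arc
carries at least $n/2$ points, which gives at least $sn/2$ cliques of size $d$. This completes
the proof of Theorem~\ref{th2}.

\begin{thebibliography}{99}
\small

\bibitem{AS} R. Apfelbaum, M. Sharir, \textit{Non-degenerate spheres in three dimensions},
Combin. Probab. Comput. 20 (2011), 503--512.

\bibitem{AKS} B. Aronov, V. Koltun, M. Sharir, \textit{Incidences between points and circles in
three and higher dimensions}, Discrete Comput. Geom. 33 (2005), 185--206.

\bibitem{CH} T. M. Chan, S. Har-Peled, \textit{On the number of incidences when avoiding an
induced biclique in geometric settings}, arXiv:2112.14829.

\bibitem{CF} B. Chazelle, J. Friedman, \textit{A deterministic view of random sampling and its
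use in geometry}, Combinatorica 10 (1990), 229--249.

\bibitem{CS} K. L. Clarkson, P. W. Shor, \textit{Applications of random sampling in computational
geometry, II}, Discrete Comput. Geom. 4 (1989), 387--421.

\bibitem{Gr} B. Gr\"unbaum, \textit{A proof of V\'azsonyi's conjecture}, Bull. Res. Council
Israel, Sect. A 6 (1956), 77--78.

\bibitem{He} A. Heppes, \textit{Beweis einer Vermutung von A. V\'azsonyi}, Acta Math. Acad. Sci.
Hungar. 7 (1956), 463--466.

\bibitem{HP} H. Hopf, E. Pannwitz, \textit{Aufgabe Nr. 167}, Jahresber. Deutsch. Math.-Verein.
43 (1934), 114.

\bibitem{Kn} M. Kneser, \textit{Klassenzahlen definiter quadratischer Formen}, Arch. Math. 8
(1957), 241--250.

\bibitem{Kup} A. Kupavskii, \textit{Diameter graphs in $\R^4$}, Discrete Comput. Geom. 51 (2014),
842--858; arXiv:1306.3910.

\bibitem{KP} A. Kupavskii, A. Polyanskii, \textit{Proof of Schur's conjecture in $\R^d$},
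Combinatorica 37 (2017), 1181--1205; arXiv:1402.3694.

\bibitem{LRS} D. G. Larman, C. A. Rogers, J. J. Seidel, \textit{On two-distance sets in Euclidean
space}, Bull. London Math. Soc. 9 (1977), 261--267.

\bibitem{Ma} J. Matou\v sek, \textit{Reporting points in halfspaces}, Comput. Geom. 2 (1992),
169--186.

\bibitem{MP1} F. Mori\'c, J. Pach, \textit{Large simplices determined by finite point sets},
Beitr. Algebra Geom. 54 (2013), 45--57.

\bibitem{MP2} F. Mori\'c, J. Pach, \textit{Remarks on Schur's conjecture}, Comput. Geom. 48
(2015), 520--527.

\bibitem{Sch} Z. Schur, M. A. Perles, H. Martini, Y. S. Kupitz, \textit{On the number of maximal
regular simplices determined by $n$ points in $\R^d$}, in: Discrete and Computational Geometry,
The Goodman--Pollack Festschrift, Springer, 2003, 767--787.

\bibitem{St} S. Straszewicz, \textit{Sur un probl\`eme g\'eom\'etrique de P. Erd\H os}, Bull.
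Acad. Polon. Sci. Cl. III 5 (1957), 39--40.

\bibitem{Sw} K. J. Swanepoel, \textit{A new proof of V\'azsonyi's conjecture}, J. Combin. Theory
Ser. A 115 (2008), 888--892.

\bibitem{TYZ} J. Tidor, H.-H. H. Yu, D. Zakharov, \textit{The Erd\H os distinct distances problem
in $\R^3$}, arXiv:2608.14454.

\bibitem{Ve} K. Vesztergombi, \textit{On large distances in planar sets}, Discrete Math. 67
(1987), 191--198.

\bibitem{Za} J. Zahl, \textit{Breaking the $3/2$ barrier for unit distances in three dimensions},
Int. Math. Res. Not. (2019); arXiv:1706.05118.

\end{thebibliography}

\end{document}
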